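# Metric differential privacy: Isoperimetric characterisation of the optimal accuracy and the limits of packing bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the private release of a point from a set carrying two metrics, one governing privacy and one measuring accuracy. Boedihardjo, Strohmer and Vershynin asked for a geometric description of the optimal accuracy, gave one through packing numbers in two special cases, and left three questions open. We show that on every such space the optimal accuracy is determined, up to absolute constants in the accuracy and in the privacy parameter, by an isoperimetric scale together with their diametric scale. Their packing formula holds whenever the two metrics coincide, but it fails in general: on spaces with $N$ points it is off by a factor of exact order $\log N/\log\log N$ in the worst case. A power of $\log N$ is still lost if the privacy parameter is relaxed by any fixed factor. On Besov balls the optimal accuracy has an elbow, at which packing numbers miss a logarithmic factor.

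## 1. Introduction

### Problem statement

Locations, trajectories and other sensitive records often come with a natural distance. Their owners may accept that the rough position of a record becomes known, provided that nearby records remain hard to tell apart. The recipient wants the published record to be close to the true one, possibly in a quite different sense. How close can it be, and which features of the two distances decide this?

In this paper, $Z$ is an arbitrary non-empty set with two metrics $\rho_1$ and $\rho_2$, called a *bimetric space*. A data holder observes $x\in Z$ and publishes a random point $Y\in Z$. Privacy refers to $\rho_1$, and the loss is $\rho_2(x,Y)$.

### Metrically private release

A *mechanism* is a family $Q(\cdot\mid x)$, $x\in Z$, of Borel probability measures on $(Z,\rho_2)$. Its *risk* is $\sup_x\int\rho_2(x,y)\,Q(dy\mid x)$. The following notion is due to [CABP13].

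**Definition 1.1.** Let $\alpha>0$. A mechanism is *$\alpha$-private* if
$$Q(E\mid x)\le e^{\alpha\rho_1(x,x')}\,Q(E\mid x')\qquad\text{for all }x,x'\in Z\text{ and all Borel sets }E.$$
The *optimal accuracy* $A(\alpha)\in[0,\infty]$ is the infimum of the risk over all $\alpha$-private mechanisms.

The Hamming distance between databases gives pure differential privacy [DMNS06], and the Euclidean distance gives geo-indistinguishability [ABCP13]. Problem 1.3 of [BSV24] asks to express $A(\alpha)$ through the geometry of $(Z,\rho_1,\rho_2)$.

### Entropic and diametric scales

We first recall what is known. Let $B_1(x,r)$ be the closed $\rho_1$-ball. Let $N_2(B,s)$ be the largest number of points of $B$ whose mutual $\rho_2$-distances exceed $s$. The *entropic scale* and the *diametric scale* of [BSV24] are
$$s(\alpha)=\inf\{s>0: N_2(B_1(x,r),s)\le e^{\alpha r}\text{ for all }x\in Z,\ r>0\},$$
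$$s_\circ(\alpha)=\inf\{s>0:\operatorname{diam}_2B_1(x,r)\le s\,e^{\alpha r}\text{ for all }x\in Z,\ r>0\}.$$
Both are non-increasing in $\alpha$, and
$$\rho_2(x,x')\le s_\circ(\alpha)\,e^{\alpha\rho_1(x,x')}\qquad\text{for all }x,x'\in Z.\tag{1.1}$$

By Theorems 3.1 and 3.2 of [BSV24], every bimetric space satisfies
$$A(\alpha)\ge\tfrac18s(2\alpha)\vee\tfrac15s_\circ(2\alpha).\tag{1.2}$$
The converse
$$A(\alpha)\lesssim s(\alpha/3)+s_\circ(\alpha/7)\tag{1.3}$$
is proved there when $\rho_2$ is an ultrametric, and when $\rho_1=\rho_2$ and $Z$ is connected. Section 1.4 of that paper raises three questions.

1. Can $A(\alpha)$ be described geometrically when $\rho_2\le\rho_1$?
2. Does (1.3) hold for $\rho_1=\rho_2$ without connectedness?
3. Does (1.3) hold on every bimetric space, possibly up to logarithmic factors?

### The isoperimetric scale

Let $\mu$ be a finitely supported probability measure on $Z$. We measure the boundary of a non-empty set $S$ by the mass outside it, discounted by distance:
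$$\partial_\alpha\mu(S)=\sum_{x\notin S}\mu(x)\,e^{-\alpha\rho_1(x,S)}.$$

**Definition 1.2.** The *isoperimetric scale* $h(\alpha)$ is the infimum of all $t>0$ such that every finitely supported probability measure $\mu$ admits a non-empty set $S\subseteq\operatorname{supp}\mu$ with
$$\operatorname{diam}_2S\le t\qquad\text{and}\qquad\partial_\alpha\mu(S)\le\mu(S).$$

Thus $h(\alpha)$ is large if, for some measure, all sets that are small for $\rho_2$ expand for $\rho_1$. Packings are a special case. Let $\mu$ be uniform on $n$ points of $B_1(x,r)$ with mutual $\rho_2$-distances above $t$. Only singletons are then admissible, and $h(\alpha)\ge t$ as soon as $n>1+e^{2\alpha r}$.

### Related work

The closest work is [BSV24]; to our knowledge, its problem and its three questions have remained open. Packing arguments are the standard source of lower bounds under pure differential privacy, see [HT10] for linear queries. On a finite space an optimal mechanism solves a linear programme, and [BCP14, IKWAT22] treat the computational side.

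Definition 1.2 is a two-metric, exponentially weighted variant of uniform local amenability with respect to measures [BNSWW13]. On spaces of bounded geometry, that condition is equivalent to property A [Sak14]. Our characterisation is a quantitative relative of this equivalence, in which likelihood ratios replace total variation. Duality has also been used in private learning, through fractional cliques in [AMSY24] and through weighted expansion in [NG26].

Our mechanisms are exponential mechanisms [MT07]. Scores given by the distance to a set appear in [AD20] and in the ultrametric argument of [BSV24]. Lipschitz envelopes of densities are used in [BCSZ18] to extend private algorithms. Graphs of large girth are combined with a packing argument in [Man24], whereas we use them to go beyond such arguments.

### Main results

In Sections 2 and 4 we prove that every bimetric space satisfies
$$h(3\alpha)+s_\circ(2\alpha)\ \lesssim\ A(\alpha)\ \lesssim\ h(\alpha/3)+s_\circ(\alpha/6).\tag{1.4}$$
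No compactness or separability is assumed, and no relation between the metrics. This solves Problem 1.3 of [BSV24], and with it Question 1, to the same precision as (1.2) and (1.3).

Section 5 answers Question 2 in the affirmative. It also answers Question 3 sharply:
$$\sup\ \frac{A(\alpha)}{s(\alpha/3)+s_\circ(\alpha/7)}\ \asymp\ \frac{\log N}{\log\log N}\qquad(N\to\infty),\tag{1.5}$$
where the supremum runs over all $\alpha>0$ and all bimetric spaces with $2\le|Z|\le N$. No larger constants in place of $3$ and $7$ restore (1.3), see Proposition 2.2. The failure also occurs on a classical compact convex set of functions, see Theorem 4.2.

### Notational conventions

We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The constant $C$ is absolute unless a dependence is stated. We put $a\vee b=\max(a,b)$, $a\wedge b=\min(a,b)$, $a_+=a\vee0$ and $\inf\emptyset=\infty$. A set is *$s$-separated* if its mutual $\rho_2$-distances exceed $s$. Every point of a set lies within $\rho_2$-distance $s$ of a point of any maximal $s$-separated subset.

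## 2. Lower bounds

We give two lower bounds. The first holds on every space.

**Proposition 2.1.** *For every bimetric space and every $\alpha>0$,*
$$A(\alpha)\ge\tfrac18\,h(3\alpha).$$

The proof finds a set with small boundary among the level sets of the likelihood of a single output. It is given in Appendix A.1.

The second bound shows how much packing numbers can miss.

**Proposition 2.2.** *Let $J,\kappa\ge1$ be integers. There are $c>0$ and $N_0$, depending only on $J$ and $\kappa$, with the following property. For all $N\ge N_0$ and $\alpha>0$, there is a bimetric space with $2\le|Z|\le N$ and $\rho_2\le\rho_1$ on which*
$$A(\alpha)\ge c\left(\frac{\log N}{\log\log N}\right)^{1/J}\left(s\Big(\frac{\alpha}{2J+1}\Big)+s_\circ\Big(\frac\alpha\kappa\Big)\right).$$

The space, constructed in Appendix A.2, is the product of a star and $J$ graphs of large girth. The metric $\rho_2$ views these factors at very different resolutions. At any given radius, essentially one factor contributes to the packing number of a ball. An accurate mechanism, however, must spend privacy on all factors at once.

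## 3. Privacy mechanisms

Our mechanisms follow a common scheme. We fix points $y_i\in Z$ indexed by a countable set, and weights $w(i\mid x)\ge0$ with
$$0<W(x):=\sum_iw(i\mid x)<\infty.$$
On input $x$, we draw $i$ with probability $w(i\mid x)/W(x)$ and publish $y_i$.

#### First privacy mechanism

Let $\mathcal S$ be a countable family of non-empty subsets of $Z$. For $S\in\mathcal S$, fix a number $\nu(S)\ge0$ and a point $y_S\in S$, and put
$$w(S\mid x)=\nu(S)\,e^{-\alpha\rho_1(x,S)/2}.\tag{3.1}$$

#### Second privacy mechanism

Let $s,\lambda>0$. Let $\mathcal N\subseteq Z$ be a finite set such that every point of $Z$ is within $\rho_2$-distance $s$ of $\mathcal N$. For $y\in\mathcal N$, put
$$m(y\mid x)=\frac{e^{-\lambda\rho_2(x,y)/s}}{\sum_{y'\in\mathcal N}e^{-\lambda\rho_2(x,y')/s}},\qquad w(y\mid x)=\sup_{x'\in Z}e^{-\alpha\rho_1(x,x')/2}\,m(y\mid x').\tag{3.2}$$
The selected point $y$ is published. The kernel $m$ smooths with respect to $\rho_2$, so that inputs with nearly the same correct answer share their weights. The supremum then enforces privacy with respect to $\rho_1$.

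**Proposition 3.1.** *Provided that $0<W<\infty$, the mechanisms defined by (3.1) and (3.2) are $\alpha$-private.*

*Proof.* In both cases the triangle inequality gives $w(i\mid x)\le e^{\alpha\rho_1(x,x')/2}w(i\mid x')$. Exchanging $x$ and $x'$ and summing over $i$ yields $W(x')\le e^{\alpha\rho_1(x,x')/2}W(x)$. Hence
$$\frac{w(i\mid x)}{W(x)}\le e^{\alpha\rho_1(x,x')}\,\frac{w(i\mid x')}{W(x')}.$$
Summing over all $i$ with $y_i\in E$ proves the claim. ∎

## 4. Upper bound in terms of the isoperimetric scale

The accuracy of the first mechanism depends on the choice of $\nu$. On a finite space, the minimax theorem turns the sets provided by Definition 1.2, one for each $\mu$, into a single $\nu$ that works at every input. A compactness argument then removes the finiteness assumption.

**Theorem 4.1.** *For every bimetric space and every $\alpha>0$,*
$$\tfrac18h(3\alpha)\vee\tfrac15s_\circ(2\alpha)\ \le\ A(\alpha)\ \le\ 18\,h(\alpha/3)+36\,s_\circ(\alpha/6).$$

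The proof is given in Appendix B.1. In the setting of Question 1 we have $s_\circ(\alpha)\le\sup_r2re^{-\alpha r}\le1/\alpha$, and therefore
$$h(3\alpha)\lesssim A(\alpha)\lesssim h(\alpha/3)+1/\alpha.$$

We next compute the isoperimetric scale in a case where the entropic scale gives the wrong answer. Let $(\psi_i)_{i\ge1}$ be an orthonormal wavelet basis of $\mathbb L^2[0,1]$, enumerated by increasing resolution. For $\sigma>0$, put $b_i=i^{-\sigma-1/2}$ and
$$Z_\sigma=\Big\{\sum_{i\ge1}b_i\theta_i\psi_i:\ |\theta_i|\le1\text{ for all }i\Big\}.$$
We identify a function with its sequence $\theta$. We take $\rho_1(\theta,\theta')=\sup_i|\theta_i-\theta_i'|$ and let $\rho_2$ be the $\mathbb L^2$-distance. For sufficiently regular wavelets, $\rho_1$ comes from an equivalent norm on the Besov space $\mathcal B^\sigma_{\infty\infty}$, and $Z_\sigma$ is its unit ball [GN16, Section 4.3]. Only orthonormality is used below.

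**Theorem 4.2.** *On $Z_\sigma$, for $\alpha\ge2$ and with constants depending only on $\sigma$,*
$$A(\alpha)\asymp h(\alpha)\asymp\begin{cases}\alpha^{-\sigma},&\sigma<1,\\ \alpha^{-1}(\log\alpha)^{3/2},&\sigma=1,\\ \alpha^{-1},&\sigma>1.\end{cases}$$
*For $\sigma=1$, in contrast, $s(\alpha)+s_\circ(\alpha)\lesssim1/\alpha$ for all $\alpha>0$.*

The rate is attained by adding Laplace noise to the wavelet coefficients with a resolution-dependent share of the privacy budget, a device used for density estimation in [BDKS20]. At $\sigma=1$, about $\log\alpha$ resolution levels compete for the budget. The proof is given in Appendix B.2.

## 5. Upper bounds in terms of the entropic scale

We now determine how far packing numbers suffice. The first result answers Question 2.

**Theorem 5.1.** *If $\rho_1=\rho_2$, then for every $\alpha>0$,*
$$A(\alpha)\le23\,s(\alpha/3)+15\,s_\circ(\alpha/7).$$

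For two unrelated metrics we use the second mechanism.

**Theorem 5.2.** *Let $s>s(\alpha/3)$, and suppose that $Z$ is covered by $N$ closed $\rho_2$-balls of radius $s$. Then, for every $\lambda>0$,*
$$A(\alpha)\le\Big(3+\frac{10+\log N}{\lambda}\Big)s+70\,e^{2\lambda}s_\circ(\alpha/7).$$
*In particular, for $N\ge16$ the choice $\lambda=\frac14\log\log N$ gives*
$$A(\alpha)\lesssim\frac{\log N}{\log\log N}\,s+\sqrt{\log N}\,s_\circ(\alpha/7).$$

Both theorems are proved in Appendix C.

**Corollary 5.3.** *Relation (1.5) holds, also when the supremum is restricted to spaces with $\rho_2\le\rho_1$.*

*Proof.* A space with at most $N$ points is covered by $N$ balls of any radius. Letting $s\downarrow s(\alpha/3)$ in Theorem 5.2 gives the upper bound. The lower bound is Proposition 2.2 with $J=1$ and $\kappa=7$. ∎

## 6. Discussion

By Theorem 4.1 there are, up to constants, only two obstructions to accurate private release. One is a pair of inputs that are too far apart in $\rho_2$ for their distance in $\rho_1$. The other is a measure under which all $\rho_2$-small sets expand. The proof never uses that $\rho_2$ separates points. It therefore covers the release of any metric-space-valued statistic $T$ under pure differential privacy: take the Hamming distance for $\rho_1$, and the distance between $T(x)$ and $T(x')$ for $\rho_2(x,x')$.

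The entropic scale examines one radius at a time, whereas privacy costs from different radii can add up. This is the source of the gap in both Proposition 2.2 and Theorem 4.2.

Two matters are not settled here. If $3$ is replaced by a large constant in (1.3), the worst-case loss lies between the power of $\log N$ in Proposition 2.2 and the bound of Theorem 5.2, and we do not determine its exponent. Moreover, the weights behind Theorem 4.1 come from an existence argument, and we make no claim of computational efficiency.

## Appendix A. Proofs of Section 2

### A.1. Proof of Proposition 2.1

Let $Q$ be $\alpha$-private with risk at most $a\in(0,\infty)$, and let $\mu$ have finite support $F$. For $x\in F$, let $q(\cdot\mid x)$ be a density of $Q(\cdot\mid x)$ with respect to $\bar Q=\sum_{x\in F}Q(\cdot\mid x)$. For $\bar Q$-almost every $y$, the function $f=q(y\mid\cdot)$ sums to one over $F$ and satisfies
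$$f(x')\le e^{\alpha\rho_1(x,x')}f(x)\qquad\text{for all }x,x'\in F.\tag{A.1}$$
In particular, it is positive.

Put $T_y=\{x\in F:\rho_2(x,y)\le4a\}$. Markov's inequality gives
$$\int\sum_{x\in T_y}\mu(x)q(y\mid x)\,\bar Q(dy)\ge\frac34=\frac34\int\sum_{x\in F}\mu(x)q(y\mid x)\,\bar Q(dy).$$
We can therefore fix $y$ such that $f$ is positive, satisfies (A.1), and
$$\sum_{x\in T_y}\mu(x)f(x)\ge\frac34\sum_{x\in F}\mu(x)f(x).$$

For $0<u<u^*:=\max_{T_y}f$, the set $S_u=\{x\in T_y:f(x)>u\}$ is non-empty and has $\rho_2$-diameter at most $8a$. By (A.1),
$$e^{-3\alpha\rho_1(x,S_u)}\le1\wedge(f(x)/u)^3\qquad\text{for all }x\in F.$$
The integral of the right-hand side over $u>0$ equals $\frac32f(x)$. Consequently,
$$\int_0^{u^*}\big(\mu(S_u)+\partial_{3\alpha}\mu(S_u)\big)\,du\le\frac32\sum_{x\in F}\mu(x)f(x)\le2\sum_{x\in T_y}\mu(x)f(x)=2\int_0^{u^*}\mu(S_u)\,du.$$
Hence $\partial_{3\alpha}\mu(S_u)\le\mu(S_u)$ for some $u$. Since $\mu$ was arbitrary, $h(3\alpha)\le8a$. ∎

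### A.2. Proof of Proposition 2.2

We use the theorem of Erdős and Sachs [ES63] in the form stated in [Man24, Theorem 5]: for integers $K\ge2$ and $\gamma\ge3$ and every even $n\ge4K^\gamma$, there is a $K$-regular graph on $n$ vertices with girth at least $\gamma$.

**The space.** Let $t\ge4$ be an integer, and put
$$M=t^\kappa,\qquad K=M^2,\qquad m_j=10^jt^{j-1}\ \ (j\ge1),\qquad\alpha=(2J+1)\log M.$$
Other values of $\alpha$ are treated at the end.

Let $Z_0$ be the star with one centre and $M-1$ leaves. For $1\le j\le J$, take a connected $K$-regular graph with girth at least $2tm_j$ and at most $4K^{2tm_j}$ vertices. Let $Z_j$ be obtained from it by inserting a *midpoint* into every edge. We reserve the word *vertex* for the original points. The graph $Z_j$ has girth at least $4tm_j$, and
$$|Z_j|\le4K^{2tm_j}(1+K/2)\le M^{4tm_j+4}.$$
Since $m_j+4tm_j+4\le m_{j+1}$, induction gives
$$M^2\prod_{i=0}^{j-1}|Z_i|\le M^{m_j}\qquad(1\le j\le J+1).\tag{A.2}$$

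Let $d_j$ be the path metric of $Z_j$, with all edges of length one. On $Z=Z_0\times\dots\times Z_J$, define the metrics
$$\rho_1(x,x')=\max_{0\le j\le J}d_j(x_j,x_j'),\qquad\rho_2(x,x')=t\,\mathbf 1_{\{x_0\ne x_0'\}}\vee\max_{1\le j\le J}\Big(t\wedge\frac{d_j(x_j,x_j')}{m_j}\Big).$$

**The diametric scale.** Balls of $\rho_1$-radius below one are singletons, and $\operatorname{diam}_2Z=t\le e^{\alpha/\kappa}$. Hence $s_\circ(\alpha/\kappa)\le1$.

**The entropic scale.** Let $j\ge1$. In $Z_j$, at most $K^{\lceil i/2\rceil}$ points lie at distance $i$ from a vertex, and at most $2K^{\lfloor i/2\rfloor}$ lie at distance $i$ from a midpoint. Both numbers are at most $M^{i+1}$. A ball of integer radius $\ell$ in $Z_j$ therefore has at most $M^{\ell+2}$ points.

We claim that, for every integer $\ell\ge1$, the ball $B_1(x,\ell)$ is covered by at most $M^\ell$ sets of $\rho_2$-diameter at most $2$. This ball is a product of balls. A factor $i\ge1$ with $m_i\ge\ell$ has $d_i$-diameter at most $2m_i$ and need not be split. If $\ell\le m_1$, it thus suffices to fix the coordinate in $Z_0$, which gives at most $M$ sets.

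Otherwise, let $j\le J$ be the largest index with $m_j<\ell$. Cover the $j$-th factor by the balls of radius $m_j$ whose centres are within distance $\ell-m_j$ of $x_j$, and fix all coordinates $i<j$. By (A.2), the number of sets is at most
$$M^{\ell-m_j+2}\prod_{i=0}^{j-1}|Z_i|\le M^\ell.$$
This proves the claim. Since $\rho_1$ is integer-valued, $N_2(B_1(x,r),2)\le M^r$ for all $r>0$. Hence $s(\alpha/(2J+1))\le2$.

**The risk.** Let $V\subset Z$ consist of the points whose coordinate in $Z_0$ is the centre and whose other coordinates are vertices. Let $E\subset Z$ consist of the points whose coordinate in $Z_0$ is a leaf and whose other coordinates are midpoints. Then
$$|E|=(M-1)(K/2)^J|V|\ge2^{-J-1}e^\alpha|V|.\tag{A.3}$$

For $y\in Z$, put $E_y=\{x\in E:\rho_2(x,y)<t\}$. Every $x\in E_y$ satisfies $x_0=y_0$ and $d_j(x_j,y_j)<tm_j$ for $j\ge1$. In particular, $E_y$ is empty unless $y_0$ is a leaf.

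By the girth bound, the ball of radius $tm_j$ around $y_j$ induces a tree, which we root at $y_j$. A midpoint at depth below $tm_j$ has two neighbours in this tree, so it has a child, and that child is a vertex. Distinct points have distinct children. Replace $x_0$ by the centre, and each $x_j$, $j\ge1$, by one of its children. This defines an injection $E_y\to V$ that moves every point by $\rho_1$-distance one.

Let $Q$ be $\alpha$-private with risk $a$. The injection gives
$$\sum_{x\in E_y}Q(\{y\}\mid x)\le e^\alpha\sum_{v\in V}Q(\{y\}\mid v).$$
We sum over all $y$ for which $y_0$ is a leaf. Such $y$ are at $\rho_2$-distance $t$ from every $v\in V$. Markov's inequality, applied on both sides, yields
$$|E|\,(1-a/t)\le e^\alpha|V|\,a/t.$$
Together with (A.3), this implies $a\ge2^{-J-2}t$.

**Conclusion.** We have shown that
$$A(\alpha)\ge\frac{t}{3\cdot2^{J+2}}\Big(s\Big(\frac\alpha{2J+1}\Big)+s_\circ\Big(\frac\alpha\kappa\Big)\Big).$$
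By (A.2), $\log|Z|\le10^{J+1}\kappa\,t^J\log t$. Take the largest $t$ for which this bound is at most $\log N$. For large $N$, we have $t\ge4$ and $t\ge c(J,\kappa)(\log N/\log\log N)^{1/J}$.

Multiplying $\rho_1$ by a constant turns $\alpha$ into any prescribed value. Multiplying $\rho_2$ by a small constant then ensures $\rho_2\le\rho_1$, and scales $A$, $s$ and $s_\circ$ by the same factor. ∎

## Appendix B. Proofs of Section 4

### B.1. Proof of Theorem 4.1

The lower bound follows from Proposition 2.1 and (1.2). For the upper bound we may assume that both scales are finite. Fix $t>h(\alpha/3)$ and put $a=t+2s_\circ(\alpha/6)$. It suffices to show that $A(\alpha)\le18a$.

**Step 1: Finite subsets.** Let $F\subseteq Z$ be finite and non-empty. Let $\mathcal S$ be the family of its non-empty subsets of $\rho_2$-diameter at most $t$. Consider the finite game with payoff
$$g(S,x)=2\cdot\mathbf 1_S(x)-e^{-\alpha\rho_1(x,S)/3},\qquad S\in\mathcal S,\ x\in F.$$
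For every probability measure $\mu$ on $F$, Definition 1.2 provides $S\in\mathcal S$ with
$$\sum_x\mu(x)g(S,x)=\mu(S)-\partial_{\alpha/3}\mu(S)\ge0.$$
By von Neumann's minimax theorem, there is a probability measure $\nu$ on $\mathcal S$ such that
$$\sum_S\nu(S)\,e^{-\alpha\rho_1(x,S)/3}\le2\sum_{S\ni x}\nu(S)\qquad\text{for all }x\in F.\tag{B.1}$$

Let $Q_F$ be the mechanism (3.1) on $F$ with these weights. It is $\alpha$-private by Proposition 3.1. Since $W(x)\ge\sum_{S\ni x}\nu(S)$, inequality (B.1) shows that the set $S$ selected on input $x$ satisfies
$$\mathbb E\,e^{\alpha\rho_1(x,S)/6}=\frac1{W(x)}\sum_S\nu(S)\,e^{-\alpha\rho_1(x,S)/3}\le2.$$
Applying (1.1) to a $\rho_1$-nearest point of $S$ gives
$$\rho_2(x,y_S)\le t+s_\circ(\alpha/6)\,e^{\alpha\rho_1(x,S)/6}.$$
Hence $Q_F$ has risk at most $a$ on $F$.

**Step 2: A countable net.** Let $\mathcal N$ be a maximal $4a$-separated subset of $Z$. Suppose that $z_1,\dots,z_n\in\mathcal N$ are distinct points of $B_1(x,r)$, and put $F=\{x,z_1,\dots,z_n\}$. The closed $\rho_2$-balls of radius $2a$ around the $z_i$ are disjoint. By Markov's inequality and privacy, each has $Q_F(\cdot\mid x)$-mass at least $e^{-\alpha r}/2$. Thus $n\le2e^{\alpha r}$, and $\mathcal N$ is countable.

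**Step 3: Passage to the limit.** The measures $Q_F(\cdot\mid x)$ need not be tight, so we take limits in a larger space. The set
$$\Omega=\{f\in[0,\infty]^{\mathcal N}:\rho_2(z,z')\le f(z)+f(z')\text{ for all }z,z'\in\mathcal N\}$$
is compact and metrisable in the product topology. For $x\in F$, let $P_F(\cdot\mid x)$ be the image of $Q_F(\cdot\mid x)$ under the map $y\mapsto\rho_2(\cdot,y)\in\Omega$.

Choose an ultrafilter on the finite subsets of $Z$ that contains $\{F:x\in F\}$ for every $x$. The probability measures on $\Omega$ form a weakly compact set, so $P_F(\cdot\mid x)$ has a weak limit $P(\cdot\mid x)$ along this ultrafilter. The privacy inequalities pass to the limit for non-negative continuous test functions, and hence hold for Borel sets. Testing with $f\mapsto f(z)\wedge k$ and letting $k\to\infty$ gives
$$\int f(z)\,P(df\mid x)\le\rho_2(z,x)+a\qquad(z\in\mathcal N,\ x\in Z).\tag{B.2}$$

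Enumerate $\mathcal N$, and let $y(f)$ be its first point $z$ with $f(z)\le\inf f+4a$. This map is Borel measurable. On input $x$, draw $f$ from $P(\cdot\mid x)$ and publish $y(f)$. The resulting mechanism is $\alpha$-private. If $z\in\mathcal N$ satisfies $\rho_2(x,z)\le4a$, then
$$\rho_2(x,y(f))\le4a+f(z)+f(y(f))\le8a+2f(z).$$
By (B.2), the expectation is at most $18a$. ∎

### B.2. Proof of Theorem 4.2

Here $\rho_2(\theta,\theta')^2=\sum_ib_i^2(\theta_i-\theta_i')^2$. Put
$$R(\alpha)^2=\inf\Big\{\sum_{i\ge1}\frac{b_i^2}{(1+\alpha_i)^2}:\ \alpha_i\ge0,\ \sum_i\alpha_i\le\alpha\Big\}.$$
Since $\sum_ib_i^2<\infty$, the infimum may be restricted to finitely supported sequences.

**Upper bound.** Fix such a sequence, and let $\xi_i$ be independent standard Laplace variables. If $\alpha_i>0$, let $\hat\theta_i$ be the projection of $\theta_i+\xi_i/\alpha_i$ onto $[-1,1]$. Otherwise put $\hat\theta_i=0$. Before projection, the log-likelihood ratio between inputs $\theta$ and $\theta'$ is at most
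$$\sum_i\alpha_i|\theta_i-\theta_i'|\le\alpha\rho_1(\theta,\theta').$$
The mechanism is therefore $\alpha$-private. Moreover,
$$\mathbb E(\hat\theta_i-\theta_i)^2\le4\wedge\frac2{\alpha_i^2}\le\frac{16}{(1+\alpha_i)^2},$$
so $A(\alpha)\le4R(\alpha)$.

**Lower bound.** Fix $t>h(\alpha)$ and $n\ge1$. Let $\mu$ be uniform on $[-1,1]^n$, all further coordinates being zero. Divide this cube into subcubes of side $\eta$, and let $\mu_\eta$ be uniform on their centres. We take $\eta$ so small that $e^{\alpha\eta}\le5/4$ and $\eta\|b\|_2\le t$.

Definition 1.2 yields a non-empty set $S$ of centres with $\operatorname{diam}_2S\le t$ such that $f=e^{-\alpha\rho_1(\cdot,S)}$ satisfies $\int f\,d\mu_\eta\le2\mu_\eta(S)$. Let $S'$ be the union of the corresponding subcubes, and let $P$ be the probability measure proportional to $f\,d\mu$. On each subcube, $f$ differs from its central value by a factor of at most $e^{\alpha\eta/2}$. Hence $P(S')\ge2/5$. For a fixed $y\in S$, we also have $\rho_2(\cdot,y)\le2t$ on $S'$.

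The function $\log f$ is $\alpha$-Lipschitz for the maximum norm, so its gradient has $\ell^1$-norm at most $\alpha$ almost everywhere. Thus the numbers
$$\alpha_i=\int\Big|\frac{\partial\log f}{\partial\theta_i}\Big|\,dP,\qquad1\le i\le n,$$
sum to at most $\alpha$. The $i$-th marginal density of $P$ is Lipschitz on $[-1,1]$, has mean value $1/2$, and has total variation at most $\alpha_i$. It is therefore bounded by $1+\alpha_i$.

With $\tau_i=1/(10(1+\alpha_i))$, we obtain $P(|\theta_i-y_i|<\tau_i)\le1/5$, and hence
$$P\big(S'\cap\{|\theta_i-y_i|\ge\tau_i\}\big)\ge\tfrac15.$$
It follows that
$$4t^2\ge\int_{S'}\rho_2(\theta,y)^2\,P(d\theta)\ge\frac1{500}\sum_{i\le n}\frac{b_i^2}{(1+\alpha_i)^2}\ge\frac1{500}\Big(R(\alpha)^2-\sum_{i>n}b_i^2\Big).$$
Letting $n\to\infty$ gives $h(\alpha)\ge R(\alpha)/45$. Dividing a budget sequence by three shows that $R(\alpha)\le3R(3\alpha)$. With Proposition 2.1, we get
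$$R(\alpha)\lesssim h(3\alpha)\lesssim A(\alpha)\lesssim R(\alpha),\qquad R(\alpha)\lesssim h(\alpha)\lesssim A(\alpha/3)\lesssim R(\alpha).$$

**Evaluation of $R$.** Put $n=\lceil\alpha\rceil$ and $B_n=\sum_{i\le n}b_i^{2/3}$. Then
$$\frac{B_n^3}{(n+\alpha)^2}\le R(\alpha)^2\le\frac{B_n^3}{\alpha^2}+\sum_{i>n}b_i^2.$$
The left inequality is Hölder's inequality. The right one follows from the choice $\alpha_i=\alpha b_i^{2/3}/B_n$ for $i\le n$. The quantity $B_n^3$ is of order $n^{2-2\sigma}$, $(\log n)^3$ and $1$ for $\sigma<1$, $\sigma=1$ and $\sigma>1$, respectively. The tail sum is of order $n^{-2\sigma}$. This gives the stated rates.

**The two scales for $\sigma=1$.** A ball $B_1(x,r)$ lies in a product of intervals of length $2r$, so its $\rho_2$-diameter is at most $3r$. Hence $s_\circ(\alpha)\le2/\alpha$, and the diameter is at most $9/\alpha$ if $\alpha r<3$.

If $\alpha r\ge3$, put $n=\lfloor\alpha r/3\rfloor\ge\alpha r/6$. For $i\le n$, split the $i$-th interval into $\lceil(n/i)^2\rceil$ equal parts. The number of resulting boxes is at most
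$$2^n(n^n/n!)^2\le e^{3n}\le e^{\alpha r}.$$
Their squared $\rho_2$-diameter is at most
$$4r^2\Big(\sum_{i\le n}\frac i{n^4}+\sum_{i>n}\frac1{i^3}\Big)\le\frac{6r^2}{n^2}\le\frac{216}{\alpha^2}.$$
Thus $s(\alpha)\le15/\alpha$. ∎

## Appendix C. Proofs of Section 5

### C.1. Proof of Theorem 5.1

Write $\rho=\rho_1=\rho_2$. We may assume that $s(\alpha/3)$ is finite, and we fix $s>s(\alpha/3)$. We use (3.1) with $\nu\equiv1$ and a family $\mathcal S$, chosen below, that satisfies
$$|\{S\in\mathcal S:\rho(x,S)<r\}|\le e^{\alpha r/3}\qquad\text{for all }x\in Z,\ r>0.\tag{C.1}$$
Such a family is countable. With $\beta=\alpha/2-\alpha/7=5\alpha/14$, we have
$$\sum_Se^{-\beta\rho(x,S)}\le\int_0^\infty\beta e^{-\beta r}e^{\alpha r/3}\,dr=15.$$
Hence $W(x)$ is finite, and the selected set satisfies
$$\mathbb E\,e^{\alpha\rho(x,S)/7}\le15/W(x).\tag{C.2}$$

*Case 1: $\alpha s\ge1$.* This case is essentially Lemma 4.1 of [BSV24]. Let $\mathcal S$ consist of the singletons of a maximal $s$-separated set. Then (C.1) holds and $W(x)\ge e^{-\alpha s/2}$. Jensen's inequality and (C.2) give
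$$\mathbb E\,\rho(x,y_S)\le\frac7\alpha\Big(\log15+\frac{\alpha s}2\Big)\le23s.$$

*Case 2: $\alpha s<1$.* Now $N_2(B_1(x,s),s)\le e^{1/3}<2$, so every ball of radius $s$ has diameter at most $s$. The relation $\rho(x,x')\le s$ is therefore an equivalence relation. Let $\mathcal S$ be the family of its classes. Points of different classes are more than $s$ apart, so (C.1) holds. The class of $x$ has weight one, so $W(x)\ge1$. By (1.1) and (C.2),
$$\mathbb E\,\rho(x,y_S)\le s+s_\circ(\alpha/7)\,\mathbb E\,e^{\alpha\rho(x,S)/7}\le s+15s_\circ(\alpha/7).$$

In both cases $A(\alpha)\le23s+15s_\circ(\alpha/7)$. Letting $s\downarrow s(\alpha/3)$ finishes the proof. ∎

### C.2. Proof of Theorem 5.2

We use (3.2), with $\mathcal N$ the set of centres of the covering balls. The triangle inequality gives
$$m(y\mid x')\le e^{2\lambda}m(y\mid z)\qquad\text{whenever }\rho_2(x',z)\le s.\tag{C.3}$$
The denominator of $m(y\mid z)$ is at least $e^{-\lambda}$, so $m(y\mid z)\le e^{\lambda-\lambda\rho_2(z,y)/s}$.

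Put $T=s(3+\lambda^{-1}\log N)$. Using $u_+\le(s/\lambda)e^{\lambda u/s}$, we obtain for every $z\in Z$ that
$$\sum_ym(y\mid z)\,(\rho_2(z,y)-T)_+\le\frac s\lambda\,Ne^{\lambda-\lambda T/s}=\frac s\lambda\,e^{-2\lambda}.\tag{C.4}$$

Fix an input $x$. For $k\ge1$, let $C_k$ be a maximal $s$-separated subset of $B_1(x,k/\alpha)$. Since $s>s(\alpha/3)$, we have $|C_k|\le e^{k/3}$. Every $x'$ with $k-1\le\alpha\rho_1(x,x')\le k$ is within $\rho_2$-distance $s$ of $C_k$. By (C.3),
$$w(y\mid x)\le e^{2\lambda}\sum_{k\ge1}e^{-(k-1)/2}\sum_{z\in C_k}m(y\mid z).$$
For $z\in C_k$, inequality (1.1) gives
$$(\rho_2(x,y)-T)_+\le s_\circ(\alpha/7)\,e^{k/7}+(\rho_2(z,y)-T)_+.$$

Finally, $W(x)\ge\sum_ym(y\mid x)=1$. Combining the last two displays with (C.4), we find
$$\begin{aligned}\mathbb E\,\rho_2(x,Y)&\le T+\sum_yw(y\mid x)\,(\rho_2(x,y)-T)_+\\&\le T+e^{1/2}\sum_{k\ge1}e^{-k/6}\Big(e^{2\lambda}s_\circ(\alpha/7)\,e^{k/7}+\frac s\lambda\Big)\\&\le T+70\,e^{2\lambda}s_\circ(\alpha/7)+\frac{10s}\lambda.\end{aligned}$$
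The last step uses $\sum_{k\ge1}e^{-k/42}\le42$ and $\sum_{k\ge1}e^{-k/6}\le6$. The mechanism is $\alpha$-private by Proposition 3.1, and the theorem follows. ∎
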